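\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,tikz,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\ddn}{\mathrm d}

\begin{document}

\title[Sharpness of the quadratic Muckenhoupt--Wheeden bound]
{A short proof of the sharpness of the quadratic Muckenhoupt--Wheeden bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Li, Ombrosi and Rivera-R\'ios proved that the factor $[w]_{A_1}^2$ in
\[
|\{x: w(x)|G(fw^{-1})(x)|>\alpha\}|\lesssim\frac{[w]_{A_1}^2}{\alpha}\int|f|\,\ddn x
\]
is optimal when $G$ is the Hardy--Littlewood maximal operator or the Hilbert transform. We give a short, elementary proof of their theorem. It uses a weight with equally spaced peaks, whose $A_1$ constant can be estimated in a few lines.
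\end{abstract}

\maketitle

\section{Introduction}

A weight $w$ on $\R^d$ belongs to $A_1$ if, for some constant $C$ and all cubes $Q$ with sides parallel to the axes,
\[
\frac{w(Q)}{|Q|}\le Cw(x)\quad\text{for a.e. }x\in Q,\qquad\text{where } w(Q)=\int_Qw.
\]
We write $[w]_{A_1}$ for the least such $C$.

Let $M$ be the Hardy--Littlewood maximal operator over cubes, and let $H$ be the Hilbert transform, normalized to have kernel $1/(x-y)$. For an operator $G$ put $G_wf=w\,G(fw^{-1})$. Muckenhoupt and Wheeden \cite{MW77} discovered that $M_w$ and $H_w$ map $L^1(\R)$ to $L^{1,\infty}(\R)$ whenever $w\in A_1$. Their result grew into the theory of mixed weak type inequalities, for which we refer to \cite{S85,CMP05,LOP19}.

The best bound for these norms in terms of $[w]_{A_1}$ came from the study of matrix weights. Let $W$ be a locally integrable function on $\R^d$ whose values are positive definite $n\times n$ matrices, and let $T$ be a Calder\'on--Zygmund operator. Set
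\[
[W]_{A_1}=\sup_Q\esssup_{y\in Q}\frac1{|Q|}\int_Q\|W(x)W(y)^{-1}\|\,\ddn x,
\]
\[
T_W\vec f=W\,T(W^{-1}\vec f),\qquad
M_W\vec f(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W(x)W(y)^{-1}\vec f(y)|\,\ddn y.
\]
For $n=1$ these agree with the scalar notions above.

\vskip 2mm
\noindent
{\bf Theorem A} (\cite{CIMPR21}). {\it If $[W]_{A_1}<\infty$ and $G$ is either $M$ or $T$, then}
\begin{equation}\label{upper}
\|G_W\|_{L^1\to L^{1,\infty}}\lesssim[W]_{A_1}^2.
\end{equation}
\vskip 2mm

Lerner, Li, Ombrosi and Rivera-R\'ios \cite[Theorem 1.1]{LLOR} showed that \eqref{upper} cannot be improved, even for scalar weights on the line. A weaker lower bound is discussed in \cite[Appendix A]{CS}, and the corresponding questions for $p>1$ are treated in \cite{CS,LLOR2,BYY,CL}. This note gives a simpler proof of the theorem of \cite{LLOR}, which we state with explicit constants.

\begin{theorem}\label{main}
For every integer $N\ge1$ there is a scalar weight $w$ on $\R$ such that $N/2\le[w]_{A_1}\le10N$ and, for both $G=M$ and $G=H$,
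\[
\|G_w\|_{L^1\to L^{1,\infty}}\ge\frac{N^2}{3}\ge\frac{[w]_{A_1}^2}{300}.
\]
In particular, the quadratic dependence in \eqref{upper} is sharp in the scalar setting.
\end{theorem}

The proof uses no outside results. Sharpness for matrix weights follows from Lemma~\ref{matrix}, and Section~\ref{higher} extends the example to $\R^d$.

We keep the starting point of \cite{LLOR}: test on $\chi_{[0,1]}$, and use a weight made of high plateaux from which it decays like the reciprocal of the distance. In \cite{LLOR} the plateaux sit at the points $2^k$, and the block $[2^k,2^{k+1})$ is cut into $2k+1$ pieces to form a staircase. Most of the work there is the estimate of $[w]_{A_1}$, which proceeds by nested cases according to the length and the position of an interval. A related weight for $p\ge2$, written with a distance function and also having lacunary plateaux, is used by Cen and Lu \cite{CL}.

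Two changes remove that work. First, we place the plateaux at the \emph{even integers}. Every unit interval then has mass at most $2N$, so the position of an interval plays no role. Second, we let the weight \emph{jump by a factor $N$} at the edge of each plateau. The bound $[w]_{A_1}\lesssim N$ leaves room for such a jump, and no staircase is needed. What remains is the distinction between short and long intervals familiar from power weights (see \cite[Section 7.1]{G14}). One factor $N$ in the lower bound comes from the jump, and the other from the harmonic series.

\section{Proof of Theorem \ref{main}}

\subsection{From scalar to matrix weights}
The following observation is essentially \cite[Lemma 2.1]{LLOR}. It is needed only for the matrix consequence.

\begin{lemma}\label{matrix}
Let $w\in A_1$, and let $W$ be $w$ times the $n\times n$ identity matrix. Then $[W]_{A_1}=[w]_{A_1}$ and $\|G_W\|_{L^1\to L^{1,\infty}}\ge\|G_w\|_{L^1\to L^{1,\infty}}$ for $G=M$ and $G=T$.
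\end{lemma}

\begin{proof}
We have $\|W(x)W(y)^{-1}\|=w(x)/w(y)$, and $|G_W(fe)|=|G_wf|$ for every scalar function $f$ and every unit vector $e\in\mathbb C^n$.
\end{proof}

\subsection{A weight with equally spaced peaks}
The example is described in the next statement.

\begin{theorem}\label{weight}
For every integer $N\ge1$ there are a weight $w$ on $\R$ and a bounded set $E\subset(1,\infty)$ such that
\begin{enumerate}
\item $w=1$ on $[0,1]$;
\item $|E|\ge N$, and $w(x)>Nx/3$ for all $x\in E$;
\item $N/2\le[w]_{A_1}\le10N$.
\end{enumerate}
\end{theorem}

Let us first deduce Theorem \ref{main}. Take $f=\chi_{[0,1]}$, so that $\|f\|_{L^1}=1$ and, by (1), $fw^{-1}=f$. For $x>1$,
\[
Mf(x)\ge\frac1x\int_0^xf=\frac1x\qquad\text{and}\qquad Hf(x)=\int_0^1\frac{\ddn y}{x-y}\ge\frac1x.
\]
By (2), both $M_wf$ and $H_wf$ exceed $N/3$ on $E$. Their $L^{1,\infty}$ norms are therefore at least $\frac N3|E|\ge N^2/3$. Together with (3), this gives Theorem \ref{main}.

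\begin{proof}[Proof of Theorem \ref{weight}]
For $k=1,\dots,2^N$ and $|t|\le1$, put
\[
\rho(2k+t)=\max\{|t|,1/k\},
\]
and put $\rho=1$ on the rest of $\R$. Since $\rho=1$ at every odd integer, $\rho$ is well defined and continuous. It is piecewise linear with slopes $0,\pm1$, hence $1$-Lipschitz, and $0<\rho\le1$. Define
\[
I_k=\Big(2k-\frac1k,\,2k+\frac1k\Big),\qquad E=\bigcup_{k=1}^{2^N}I_k,\qquad
w=\begin{cases}N/\rho&\text{on }E,\\ 1/\rho&\text{on }\R\setminus E.\end{cases}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=0.42]
\draw[->] (-0.3,0)--(10.4,0);
\foreach \x in {0,...,10} \draw (\x,0.15)--(\x,-0.15) node[below]{\scriptsize $\x$};
\draw[dashed] (0,0)--(10,6.667);
\draw[thick] (0,1)--(1,1) (9,1)--(10,1);
\foreach \k in {1,...,4}
  \draw[line width=2pt,blue] ({2*\k-1/\k},{2*\k})--({2*\k+1/\k},{2*\k});
\foreach \k/\e in {2/0.5,3/0.3333,4/0.25}{
  \draw[thick] plot[domain=\e:1,variable=\t] ({2*\k+\t},{1/\t});
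  \draw[thick] plot[domain=\e:1,variable=\t] ({2*\k-\t},{1/\t});}
\end{tikzpicture}
\caption{The weight for $N=2$. The dashed line is $y=Nx/3$.}
\end{figure}

Property (1) is clear. For $x\in I_k$ we have $1<x<3k$, and so $w(x)=Nk>Nx/3$. The intervals $I_k$ are disjoint, whence
\[
|E|=\sum_{k=1}^{2^N}\frac2k\ge2\log 2^N\ge N.
\]
This proves (2). Since $w=1$ on $(0,1)$ and $w=N$ on $(1,2)$, the interval $(0,2)$ shows that $[w]_{A_1}\ge N/2$.

We turn to the upper bound in (3). On an interval $[j,j+1]$ with $j\in\mathbb Z$, either $w=1$ a.e., or one endpoint is $2k$ with $1\le k\le2^N$ and
\[
\int_j^{j+1}w=Nk\cdot\frac1k+\int_{1/k}^1\frac{\ddn t}{t}=N+\log k.
\]
In both situations the integral is at most $2N$. Any bounded interval $I$ is covered by at most $|I|+2$ such unit intervals, so
\begin{equation}\label{mass}
w(I)\le2N(|I|+2).
\end{equation}
Now fix $I$ and a point $x\in I$.

\vskip 1mm
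{\bf Case 1.} $|I|\le\rho(x)/2$. The Lipschitz property gives $\rho\ge\rho(x)/2$ on $I$. Hence $w\le N/\rho\le2N/\rho(x)$ on $I$.

\vskip 1mm
{\bf Case 2.} $|I|>\rho(x)/2$. By \eqref{mass} and $\rho(x)\le1$,
\[
\frac{w(I)}{|I|}\le2N\Big(1+\frac4{\rho(x)}\Big)\le\frac{10N}{\rho(x)}.
\]

In either case $w(I)/|I|\le10N/\rho(x)\le10Nw(x)$, and (3) follows.
\end{proof}

A dilation also recovers \cite[Theorem 2.2]{LLOR}. For $N\ge3$, the weight $v(x)=w(3x/N)$ has the same $A_1$ constant as $w$ and equals $1$ on $[0,1]$. It satisfies $v(x)>x$ on the set $\frac N3E\subset(1,\infty)$, whose measure is at least $N^2/3$.

\subsection{Higher dimensions}\label{higher}
The same weight shows that \eqref{upper} is sharp on $\R^d$, $d\ge2$, for $M$ and for the Riesz transform $R_1$ with kernel $(x_1-y_1)/|x-y|^{d+1}$.

Write $x=(x_1,x')$ and put $u(x)=w(x_1)$, so that $[u]_{A_1}=[w]_{A_1}$. Choose $L$ with $E\subset(1,L)$, and let $S=[0,L]^{d-1}$ and $f=\chi_{[0,1]\times S}$. Then $fu^{-1}=f$.

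Fix $x\in E\times S$. For each $0<s\le L$ there is a cube $P_s\subset S$ of side $s$ containing $x'$. Averaging over $[0,x_1]\times P_{x_1}$ gives $Mf(x)\ge1/x_1$. In the integral defining $R_1f(x)$ the kernel is positive, so for each $y_1\in[0,1]$ we may restrict $y'$ to $P_s$ with $s=x_1-y_1$. There $|x-y|\le\sqrt d\,s$, and thus
\[
R_1f(x)\ge c_d\int_0^1\frac{\ddn y_1}{x_1-y_1}\ge\frac{c_d}{x_1},\qquad c_d=d^{-(d+1)/2}.
\]
For $G=M$ and $G=R_1$ we obtain $G_uf>c_dN/3$ on $E\times S$. This set has measure at least $N|S|=N\|f\|_{L^1}$, and therefore
\[
\|G_u\|_{L^1\to L^{1,\infty}}\ge\frac{c_dN^2}{3}\ge\frac{c_d}{300}[u]_{A_1}^2.
\]

\end{document}
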